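# Doubling the Partial Trace: The Optimal Length of Permutation-Invariant Quantum Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the least length of a permutation-invariant quantum code as a function of the local dimension $q$, the code dimension $K$ and the distance $d$. Degenerate codes are included. The proof is related to the doubling of dual Hahn polynomials by Oste and Van der Jeugt: removing and adding a particle combine into a two-diagonal operator with the spectrum of a dual Hahn double. The associated Christoffel step gives one inequality that is of the right order for all parameters. For qubits it reads $Kd(d+1)<4(n+2)$, so Ouyang's codes of length $(K-1)d^2$ are optimal up to a constant factor. We also raise the leading constant in the lower bound for one logical qubit from $1/2$ to $0.5448\ldots$.

## 1 Introduction

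The two four-qubit states
$$\tfrac1{\sqrt2}\big(|0000\rangle+|1111\rangle\big),\qquad \tfrac1{\sqrt6}\big(|0011\rangle+|0101\rangle+|0110\rangle+|1001\rangle+|1010\rangle+|1100\rangle\big)$$
span a well-known quantum code [11]. Both are fixed by all permutations of the qubits, and a single qubit reveals nothing about which superposition was prepared.

In general, let $V_n$ be the symmetric subspace of $(\mathbb C^q)^{\otimes n}$, of dimension
$$D_n=\binom{n+q-1}{q-1}.$$
A *permutation-invariant (PI) code* of length $n$ and dimension $K$ is a $K$-dimensional subspace of $V_n$. It has *distance at least $d$* if all its unit vectors have the same reduced state on $d-1$ tensor factors. Throughout, $q,K,d\ge2$, and $n(q,K,d)$ denotes the least length of such a code.

Our main result gives the order of this function. Let $n_0$ be the least integer with $D_{n_0}\ge K$, and put
$$\Phi(q,K,d)=d+n_0+\frac{K^{1/(q-1)}\,d^2}{q-1}. \tag{1.1}$$
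We shall prove that, for all values of the three parameters,
$$\tfrac1{10}\,\Phi(q,K,d)\le n(q,K,d)\le 900\,\Phi(q,K,d). \tag{1.2}$$
For qubits we obtain better constants. With $j=3.8317\ldots$ the first positive zero of the Bessel function $J_1$,
$$n(2,K,d)>\frac{Kd(d+1)}4-2,\qquad \liminf_{d\to\infty}\frac{n(2,K,d)}{d^2}\ge\frac{4K}{j^2}=(0.2724\ldots)K. \tag{1.3}$$

These statements should be compared with what is known. PI codes go back to Ruskai and to Pollatsek and Ruskai [19]. Ouyang [18] constructed codes of length $(K-1)d^2$ for odd $d$; see [3] for shorter codes with $K=2$. Aydin, Albert and Barg [2] used Tverberg's theorem to exploit a large local dimension, and this leads to asymptotically good families when $q$ is proportional to $n$ [9]. Bond et al. [4] recorded the optimality of the known constructions as an open problem and studied the dependence on $q$, $K$ and $d$ numerically.

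On the converse side, counting error spaces gives $K(t+1)^2\le n+1$ for qubit codes of distance $2t+1$, but only if the code is nondegenerate. A linear program valid for all codes was developed in [5, 14, 16], and its kernel consists of Racah polynomials [21]. It has produced exact certificates for short lengths [14, 15]. Very recently, Zhang and Chen [23] proved by an integral identity on the sphere that the length grows quadratically with $d$. For $K=q=2$ and $d=2t+1$ their bound is $n\ge2t^2+3t+2$. Quadratic growth for fixed $K$ and $q$ is therefore their result. To our knowledge, the joint dependence (1.2) was open, and so was the factor $K$ in (1.3). For $K=2$, the second bound in (1.3) improves their leading constant.

Our method is related to work of Oste and Van der Jeugt [17]. They combine two families of dual Hahn polynomials, related by a Christoffel transform, into a single tridiagonal matrix with zero diagonal (a "two-diagonal" matrix) and explicit spectrum. In Section 2 we show that one of their matrices describes the loss of a particle from a symmetric state. In Section 3 the doubling is extended to all operators on $V_n$. The Christoffel step then produces a test function with one sign change, and in Section 4 this gives an inequality for every PI code.

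Section 5 contains the proof of (1.2). The upper bound there uses a known construction, for which we supply uniform estimates; the main contribution is the matching lower bound. In Section 6 we treat qubits and codes with many modes. A limiting argument needed there is placed in Appendix A.

## 2 Introductory example

We first fix notation. Write
$$r=q-1,\qquad \lambda(x)=x(x+r),$$
and note that
$$D_m=\prod_{i=1}^r\Big(1+\frac mi\Big)=\prod_{i=1}^m\Big(1+\frac ri\Big). \tag{2.1}$$
The space $V_m$ has an orthonormal basis of Dicke states $|\mathbf k\rangle$, indexed by
$$\Delta_m=\{\mathbf k\in\mathbb Z_{\ge0}^q:\ k_1+\dots+k_q=m\}.$$
Here $|\mathbf k\rangle$ is the normalized sum of all strings in which the letter $i$ occurs $k_i$ times. The annihilation operators $a_i:V_m\to V_{m-1}$ are the restrictions of $\sqrt m\,\langle i|\otimes I$. They satisfy the canonical commutation relations, and $\sum_ia_i^\dagger a_i=m$ on $V_m$.

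Let $\mathcal H_m$ be the space of operators on $V_m$, with the Hilbert–Schmidt inner product. Define $T_m:\mathcal H_m\to\mathcal H_{m-1}$ and its adjoint by
$$T_mX=\sum_{i=1}^q a_iXa_i^\dagger,\qquad T_m^*Y=\sum_{i=1}^q a_i^\dagger Ya_i,$$
with $T_0=0$. Thus $T_m/m$ is the partial trace over one factor.

Now let $\Pi_{m,k}$ be the projector onto the span of the Dicke states of $V_m$ with $k_1=k$. A direct computation gives
$$T_m\Pi_{m,k}=(m-k+q-2)\,\Pi_{m-1,k}+k\,\Pi_{m-1,k-1},$$
$$T_m^*\Pi_{m-1,k}=(m-k)\,\Pi_{m,k}+(k+1)\,\Pi_{m,k+1}.$$
Interlace the two families as $\Pi_{m,0},\Pi_{m-1,0},\Pi_{m,1},\dots,\Pi_{m,m}$ and normalize them. Then $T_m+T_m^*$ becomes a symmetric two-diagonal matrix of order $2m+1$, with off-diagonal entries
$$M_{2k}=\sqrt{(m+q-2-k)(m-k)},\qquad M_{2k+1}=k+1.$$
This is the case "dual Hahn II" of [17, Proposition 3], with $N=m$, $\gamma=0$ and $\delta=q-2$. Its eigenvalues are therefore
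$$0,\qquad \pm\sqrt{\lambda(m)-\lambda(\ell)},\quad \ell=0,1,\dots,m-1. \tag{2.2}$$
The projector of a code need not be a combination of the $\Pi_{m,k}$, so we have to understand $T_m$ on the whole of $\mathcal H_m$.

## 3 Doubling the partial trace: the spectrum

It turns out that no values beyond (2.2) occur. The decomposition derived below is the classical one into irreducible $U(q)$-modules, but the doubling gives it directly, together with the constants we need.

For $Y\in\mathcal H_{m-1}$, the commutation relations give
$$T_mT_m^*Y=\sum_{i,k}(a_k^\dagger a_i+\delta_{ik})\,Y\,(a_i^\dagger a_k+\delta_{ik})=T_{m-1}^*T_{m-1}Y+(2m-2+q)Y.$$
Since $2m-2+q=\lambda(m)-\lambda(m-1)$, the self-adjoint operators $L_m=\lambda(m)-T_m^*T_m$ satisfy the pair of relations
$$T_m^*T_m=\lambda(m)-L_m,\qquad T_mT_m^*=\lambda(m)-L_{m-1}. \tag{3.1}$$
In particular $T_mL_m=L_{m-1}T_m$.

Let $X$ be an eigenvector of $L_m$. Either $T_mX=0$ and the eigenvalue is $\lambda(m)$, or $T_mX$ is an eigenvector of $L_{m-1}$ with the same eigenvalue. As $L_0=0$, induction shows that all eigenvalues of $L_m$ lie among $\lambda(0),\dots,\lambda(m)$. Write $\mathcal H_{m,\ell}$ for the eigenspace belonging to $\lambda(\ell)$. Then $T_m$ maps $\mathcal H_{m,\ell}$ into $\mathcal H_{m-1,\ell}$, and by (3.1) it multiplies squared norms on this space by $\lambda(m)-\lambda(\ell)$.

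Fix $n$. For $X\in\mathcal H_n$, let $X_\ell$ be its component in $\mathcal H_{n,\ell}$ and let $X^{(m)}\in\mathcal H_m$ be its partial trace over $n-m$ factors. Applying $T_n/n,\dots,T_{m+1}/(m+1)$ in turn, we arrive at the following.

**Proposition 1.** *For $X\in\mathcal H_n$ and $0\le m\le n$,*
$$\|X^{(m)}\|^2=\sum_{\ell=0}^n c_m(\ell)\,\|X_\ell\|^2,\qquad c_m(\ell)=\prod_{i=m+1}^n\frac{\lambda(i)-\lambda(\ell)}{i^2}. \tag{3.2}$$

The weight $c_m(\ell)$ is positive for $\ell\le m$ and zero for $m<\ell\le n$. Consecutive weights are related by a Christoffel transform:
$$\big(\lambda(m)-\lambda(\ell)\big)c_m(\ell)=m^2c_{m-1}(\ell). \tag{3.3}$$
By (2.1), $c_m(0)=D_n/D_m$. The normalized weights
$$g_m(\ell)=\frac{c_m(\ell)}{c_m(0)}=\prod_{i=m+1}^n\Big(1-\frac{\lambda(\ell)}{\lambda(i)}\Big) \tag{3.4}$$
satisfy
$$0\le g_{m-1}(\ell)\le g_m(\ell)\le1. \tag{3.5}$$
Indeed, for $\ell\le m$ the additional factor lies in $[0,1]$, and for $\ell>m$ both weights vanish.

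## 4 Doubling and codes: the basic inequality

Consider a PI code of length $n$ and distance at least $d$, with orthonormal basis $\psi_1,\dots,\psi_K$ and projector $P$. Put $X_{vw}=|\psi_v\rangle\langle\psi_w|$, and define the enumerators
$$A_\ell=\|P_\ell\|^2,\qquad B_\ell=\sum_{v,w}\|(X_{vw})_\ell\|^2.$$
These are the enumerators of [5, 14, 16]. We derive the properties that we use.

The case $m=0$ of (3.2) gives $A_0=K^2/D_n>0$. Next, with $Y_{vw}=X_{vw}-\delta_{vw}P/K$, expanding the squares gives
$$B_\ell-A_\ell/K=\sum_{v,w}\|(Y_{vw})_\ell\|^2\ge0.$$
By polarization, the distance condition says that $Y_{vw}^{(d-1)}=0$ for all $v,w$. By (3.2) this forces $(Y_{vw})_\ell=0$ for $\ell<d$.

Finally we use an observation of Rains [20]. Write $\psi_v$ as a matrix $\Psi_v$, with rows indexed by the first $m$ factors and columns by the other $n-m$. Then $X_{vw}^{(m)}=\Psi_v\Psi_w^\dagger$, and hence
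$$\sum_{v,w}\|X_{vw}^{(m)}\|^2=\Big\|\sum_v\Psi_v^\dagger\Psi_v\Big\|^2=\|P^{(n-m)}\|^2.$$
Expanding both sides by (3.2), we obtain the last assertion below.

**Proposition 2.** *We have $A_0>0$ and $0\le A_\ell\le KB_\ell$, with $A_\ell=KB_\ell$ for $\ell<d$. Moreover,*
$$\sum_\ell c_m(\ell)B_\ell=\sum_\ell c_{n-m}(\ell)A_\ell,\qquad 0\le m\le n. \tag{4.1}$$

Write $S_m=\sum_\ell c_m(\ell)A_\ell>0$. By (3.5),
$$D_mS_m\le D_{m'}S_{m'}\qquad\text{for } m\le m'. \tag{4.2}$$
We now fix an integer $\tau$ with $0\le\tau\le(n+1)/2$ and distinguish two cases.

*Case $\tau<d$.* For every $m<d$ the weight $c_m$ is supported on $\ell<d$, so (4.1) gives $S_m=KS_{n-m}$. If $n\le2d-2$, this would apply to both $m=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$, giving $K^2=1$. So we recover the familiar bound
$$n\ge2d-1. \tag{4.3}$$
In particular $\tau\le n-\tau$, and (4.2) yields $K=S_\tau/S_{n-\tau}\le D_{n-\tau}/D_\tau$.

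*Case $\tau\ge d$.* Put $u=n+1-\tau$, so that $\tau\le u\le n$. We take as test function the Christoffel transform of $c_\tau$ at the point $d$:
$$f(\ell)=\big(\lambda(d)-\lambda(\ell)\big)c_\tau(\ell).$$
By (3.3), it is a combination of the two weights of a double:
$$f=\tau^2c_{\tau-1}-\big(\lambda(\tau)-\lambda(d)\big)c_\tau.$$
Therefore (4.1) gives $\sum f(\ell)B_\ell=\sum F(\ell)A_\ell$, where
$$F=\tau^2c_u-\big(\lambda(\tau)-\lambda(d)\big)c_{u-1}.$$
A second use of (3.3) factors this as
$$F(\ell)=c_u(\ell)\left[\tau^2-\frac{(\lambda(\tau)-\lambda(d))(\lambda(u)-\lambda(\ell))}{u^2}\right].$$
The bracket is nondecreasing in $\ell$. So $F\ge\beta c_u$, where $\beta$ is its value at $\ell=0$:
$$\beta=\frac{\lambda(d)(u+r)-r\tau(n+q)}{u}.$$

On the other hand, $f(\ell)\le0$ for $\ell\ge d$, and $f\le\lambda(d)c_\tau$ everywhere. With Proposition 2 and (4.2), it follows that
$$\beta S_u\le\sum_\ell f(\ell)B_\ell\le\frac1K\sum_{\ell<d}f(\ell)A_\ell\le\frac{\lambda(d)}K S_\tau\le\frac{\lambda(d)}K\,\frac{D_u}{D_\tau}\,S_u.$$
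The general shape of this argument is that of Ashikhmin and Litsyn [1]. Degenerate codes are covered because (4.2) holds whatever the values of $A_1,\dots,A_{d-1}$.

Now divide by $S_u$, and substitute $D_u=D_{n-\tau}(u+r)/u$ and $u+r=n+q-\tau$. Together with the first case, this proves our basic result.

**Theorem 3.** *Every PI code of length $n$, local dimension $q$, dimension $K\ge2$ and distance at least $d$ satisfies*
$$K\left(1-\frac{(q-1)(n+q)\,\tau}{d(d+q-1)(n+q-\tau)}\right)\le\frac{D_{n-\tau}}{D_\tau} \tag{4.4}$$
*for every integer $\tau$ with $0\le\tau\le(n+1)/2$.*

For example, take $K=q=2$ and $\tau=\lceil n/2\rceil$. Then (4.4) becomes
$$\frac{d(d+1)}2\le\frac{n(n+2)}{n+4}\quad(n\text{ even}),\qquad \frac{d(d+1)}2\le\frac{(n+1)(n+2)}{n+5}\quad(n\text{ odd}).$$
Both right-hand sides are less than $n$, so this contains the bound of [23] quoted in the Introduction. Equality holds for the four-qubit code with $d=2$, and for the seven-qubit code with $d=3$ of [19].

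For larger $K$ one should choose a smaller $\tau$. Put
$$y_\tau=\frac{\tau}{n+q-\tau},\qquad \eta=\frac{\lambda(d)}{2r(n+q)},$$
so that the left side of (4.4) is $K(1-y_\tau/2\eta)$. Let $\tau$ be the largest integer in $[0,(n+1)/2]$ with $y_\tau\le\eta$. Then $D_{n-\tau}/D_\tau\ge K/2\ge1$, whence $2\tau\le n$.

We claim that $y_{\tau+1}>\eta$. Otherwise the maximality of $\tau$ forces $2\tau=n$, so the right side of (4.4) equals $1$. But then $y_\tau<y_{\tau+1}\le\eta$ makes the left side larger than $K/2\ge1$, a contradiction. Consequently
$$\frac K2\le\prod_{i=1}^r\frac{n-\tau+i}{\tau+i}\le\Big(\frac{n-\tau+1}{\tau+1}\Big)^r\le y_{\tau+1}^{-r}<\eta^{-r}.$$
Explicitly, we have shown the following.

**Proposition 4.** *Under the hypotheses of Theorem 3,*
$$n+q>\Big(\frac K2\Big)^{1/(q-1)}\,\frac{d(d+q-1)}{2(q-1)}. \tag{4.5}$$
*In particular, $Kd(d+1)<4(n+2)$ for $q=2$.*

## 5 First application: the optimal length

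Write $\kappa=K^{1/r}$, so that $\Phi=d+n_0+\kappa d^2/r$. We begin with the lower bound in (1.2).

Every code has $n\ge d$ by (4.3), and $n\ge n_0$ because $K\le D_n$. If $n\ge q$, then (4.5) gives $2n>\kappa d^2/(4r)$. If $n\le r$, then $K\le D_r\le4^r$ and $d\le n\le r$, so that $\kappa d^2/r\le4n$. In both cases $\Phi\le10n$.

For the upper bound we use the construction of [2], whose underlying idea is due to Knill, Laflamme and Viola [12]. It rests on Tverberg's theorem [22]: any $(K-1)(e+1)+1$ points in an $e$-dimensional real affine space can be partitioned into $K$ sets whose convex hulls have a common point.

Give $\Delta_n$ the metric $\frac12\|\mathbf k-\mathbf k'\|_1$. Let $b$ be the largest size of a ball of radius $d-1$, and suppose that $n\ge d$ and $D_n\ge KbD_{d-1}$. A greedy choice gives a set $\mathcal S\subset\Delta_n$ of at least $KD_{d-1}$ points at mutual distances at least $d$.

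For distinct $\mathbf k,\mathbf k'\in\mathcal S$, strings with these compositions cannot agree in $n-d+1$ positions. Hence $(|\mathbf k\rangle\langle\mathbf k'|)^{(d-1)}=0$. The operators $(|\mathbf k\rangle\langle\mathbf k|)^{(d-1)}$ are diagonal in the Dicke basis and have trace one, so they lie in an affine space of dimension $D_{d-1}-1$.

Tverberg's theorem now provides disjoint sets $\mathcal S_1,\dots,\mathcal S_K\subset\mathcal S$, with a probability vector $p$ on each, such that
$$\sum_{\mathbf k\in\mathcal S_v}p_{\mathbf k}\,(|\mathbf k\rangle\langle\mathbf k|)^{(d-1)}$$
is independent of $v$. The vectors $\psi_v=\sum_{\mathbf k\in\mathcal S_v}\sqrt{p_{\mathbf k}}\,|\mathbf k\rangle$ span a code of distance at least $d$. Thus
$$n\ge d\quad\text{and}\quad D_n\ge KbD_{d-1}\quad\Longrightarrow\quad n(q,K,d)\le n. \tag{5.1}$$
It remains to estimate $b$, which we do differently in two ranges.

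*Case $d\ge r$.* For $\mathbf k'$ in the ball around $\mathbf k$, the difference $\mathbf k'-\mathbf k$ is determined by its first $r$ coordinates. These form an integer vector of $\ell_1$-norm at most $2(d-1)$. By (2.1),
$$b\le2^rD_{2(d-1)}\le4^rD_{d-1}.$$
Also $D_{d-1}\le(2d)^r/r!$, $D_n\ge n^r/r!$ and $r!\ge(r/e)^r$. So the hypotheses of (5.1) hold as soon as $n\ge16e\kappa d^2/r$. It follows that $n(q,K,d)\le45\kappa d^2/r$.

*Case $d<r$.* Every difference $\mathbf k'-\mathbf k$ as above is the difference of two elements of $\Delta_{d-1}$. Thus $b\le D_{d-1}^2$, and it suffices to have $D_n\ge KD_d^3$. Put $x=r/d>1$. The standard binomial estimate and the second product in (2.1) give
$$D_d\le\big(e(1+x)\big)^d,\qquad D_{900d}\ge\prod_{k=1}^{900}\Big(1+\frac xk\Big)^d.$$
For $x\ge1$ we have
$$\prod_{k=1}^{900}\Big(1+\frac xk\Big)\ge e^4(1+x)^4.$$
Indeed, at $x=1$ this reads $901\ge16e^4$. The logarithmic derivative of the left side is at least $(1+x)^{-1}\sum_{k\le900}k^{-1}$, which exceeds $4/(1+x)$. Hence $D_{900d}\ge D_d^4$.

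By the first product in (2.1), the ratio $D_{900m}/D_m$ increases with $m$. For $m=\max(n_0,d)$ we therefore get
$$D_{900m}\ge D_m\,\frac{D_{900d}}{D_d}\ge KD_d^3.$$
So $n(q,K,d)\le900\max(n_0,d)$ in this range. Both cases are now settled, and we can state the main theorem.

**Theorem 5.** *For all integers $q,K,d\ge2$, with $\Phi$ as in (1.1),*
$$\tfrac1{10}\,\Phi(q,K,d)\le n(q,K,d)\le900\,\Phi(q,K,d).$$

Two special cases are worth noting. For one logical qubit the optimal length is of order $d+d^2/q$, so a length linear in $d$ is possible exactly when $q$ is at least of order $d$. For fixed $q$ the optimal length is of order $K^{1/(q-1)}d^2$. Hence the length $(K-1)d^2$ of [18] has the optimal order for qubits, but not for any fixed $q\ge3$ as $K\to\infty$.

## 6 Further applications: qubit codes and codes with many modes

We first take $q=2$, fix $K$, and let $d\to\infty$. On the scale $\ell\sim\sqrt n$ the weights (3.4) become Gaussians, and (4.1) becomes a summation formula in the plane. We normalize the Fourier transform as
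$$\hat\varphi(y)=\frac1{2\pi}\int_{\mathbb R^2}\varphi(x)e^{-ix\cdot y}\,dx.$$
The following statement is proved in Appendix A.

**Proposition 6.** *Fix $K\ge2$ and $s>0$. Suppose that there are PI qubit codes of dimension $K$ and arbitrarily large length $n$ with $2d^2/n\ge s$. Then there is a nonzero, locally finite, positive measure $\mu$ on $\mathbb R^2$ such that*
$$\int(KF-\hat F)\,d\mu\le0 \tag{6.1}$$
*for every real radial continuous function $F$ of compact support with $\hat F(x)\le0$ for $|x|^2\ge s$.*

We apply this to the function used by Cohn and Elkies [8] to recover Levenshtein's packing bound. Burchards [6] used the same function for continuous-variable codes. As in his work, degeneracy requires a pointwise comparison with its transform, and we now carry this out.

Suppose that the hypothesis of Proposition 6 holds for some $s>j^2/(2K)$. Since $j^2/4<3.7$, we may decrease $s$ and assume $s\le3.7$. Take $R>0$ with $j^2/(2K)<R^2<s$, and let $\Omega$ be the disc of radius $\rho=j/R$ about the origin. Define
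$$h(x)=\Big(1-\frac{J_0(R|x|)}{J_0(j)}\Big)1_\Omega(x),\qquad F=\frac{h*1_\Omega}{|\Omega|}.$$
The function $J_0$ decreases on $[0,j]$, with $J_0(j)<0$ and $J_0'(j)=0$. Thus $h\ge0$, its gradient is Lipschitz on $\mathbb R^2$, and
$$(\Delta+R^2)h=R^2\,1_\Omega. \tag{6.2}$$
Integrating (6.2) gives $\int h=|\Omega|$. Consequently $0\le F\le F(0)=1$.

The Fourier transform of (6.2) is $\widehat{1_\Omega}=(1-|x|^2/R^2)\hat h$, and so
$$\hat F(x)=\frac{2\pi}{|\Omega|}\Big(1-\frac{|x|^2}{R^2}\Big)\hat h(x)^2.$$
For $|x|\ge R$ we have $\hat F(x)\le0$. Since $\widehat{1_\Omega}(x)=\rho J_1(\rho|x|)/|x|$, equality occurs there only if $J_1(j|x|/R)=0$. For $|x|\le R$, the bound $|\hat h|\le\hat h(0)=|\Omega|/2\pi$ gives
$$\hat F(x)\le\frac{j^2}{2R^2}\Big(1-\frac{|x|^2}{R^2}\Big). \tag{6.3}$$

Next we bound $F$ from below. The set $\Omega\setminus(\Omega+x)$ has area at most $2\rho|x|$. The function $F$ is of class $C^2$, and by (6.2) and $F\le1$,
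$$\Delta F=R^2\Big(\frac{1_\Omega*1_\Omega}{|\Omega|}-F\Big)\ge-\frac{2R^3}{\pi j}\,|x|.$$
Integrating this radial inequality twice gives $F(x)\ge1-2R^3|x|^3/(9\pi j)$. Now $R^6<3.7^3<51<9\pi j/2$, so
$$F(x)\ge1-\frac{|x|^2}{R^2}\qquad\text{for }|x|\le R. \tag{6.4}$$

Put $W_R=KF-\hat F$. Since $K>j^2/(2R^2)$, the estimates (6.3) and (6.4) show that $W_R(x)>0$ for $|x|<R$. For $|x|\ge R$ we have $W_R(x)\ge0$, with strict inequality unless $J_1(j|x|/R)=0$. So (6.1) forces $\int W_R\,d\mu=0$ for every $R$ in the chosen interval.

For each fixed $x$, however, $W_R(x)>0$ for all but finitely many of these $R$. Integrating over $R$ and applying Tonelli's theorem gives $\mu=0$, which is a contradiction. We have proved the second part of (1.3).

**Theorem 7.** *For every fixed $K\ge2$,*
$$\liminf_{d\to\infty}\frac{n(2,K,d)}{d^2}\ge\frac{4K}{j^2}.$$
*In particular, $n(2,2,d)>0.5448\,d^2$ for all sufficiently large $d$.*

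Little more can be extracted from (6.1). Let $\mu$ be the counting measure of a hexagonal lattice of covolume $2\pi K$, which is the lattice of a Gottesman–Kitaev–Preskill code [10]. By Poisson summation it satisfies (6.1) with $s=4\pi/(\sqrt3K)$. So no choice of $F$ can replace $4/j^2=0.2724\ldots$ by a constant larger than $\sqrt3/(2\pi)=0.2756\ldots$.

We turn to the opposite regime. The space $V_n$ is also the space of $n$ photons in $q$ modes, and a PI code of distance $d$ is a constant-excitation code correcting $d-1$ losses [2]. Constructions with $q$ proportional to $n$ appear in [9], and codes with bounded occupation numbers, including an upper bound, are treated in [13].

Let $q/n\to\alpha>0$ and $d/n\to\xi>0$. By Stirling's formula, $\log D_m=n\chi(x)+o(n)$ when $m/n\to x$, where
$$\chi(x)=(\alpha+x)\log(\alpha+x)-x\log x-\alpha\log\alpha.$$
Put
$$\theta=\min\left\{\frac12,\ \frac{(1+\alpha)\,\xi(\xi+\alpha)}{\alpha(1+\alpha)+\xi(\xi+\alpha)}\right\}.$$
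If $\tau/n$ tends to a limit below $\theta$, the bracket in (4.4) has a positive limit. Letting this limit of $\tau/n$ increase to $\theta$ gives a bound on the rate.

**Proposition 8.** *Every sequence of PI codes with $n\to\infty$, $q/n\to\alpha>0$ and $d/n\to\xi>0$ satisfies*
$$\limsup\frac{\log K}{n}\le\chi(1-\theta)-\chi(\theta).$$

For instance, when $q=n$ the rate vanishes for $\xi\ge0.4575$, which is below the limit $\xi=1/2$ given by (4.3).

## 7 Conclusion

The partial trace on symmetric states and its adjoint form a two-diagonal operator with the spectrum of a dual Hahn double. The Christoffel relation between its weights leads to Theorem 3. Combined with the Tverberg construction, that inequality determines the least length of a PI code up to absolute constants, uniformly in $q$, $K$ and $d$.

We have not determined the exact leading constant, and the numbers $10$ and $900$ in Theorem 5 have not been optimized. For one logical qubit, Theorem 7 gives the constant $0.5448\ldots$, whereas the computations of [4] suggest $3/4$. The hexagonal example in Section 6 shows that this gap cannot be closed by a better test function in (6.1).

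## A Appendix: passing to the plane

Here we prove Proposition 6. Take a sequence of codes as in its statement. For each code put $Z=\sum_\ell g_{\lfloor n/2\rfloor}(\ell)A_\ell>0$, and define
$$G_m=\frac1Z\sum_\ell g_m(\ell)A_\ell,\qquad G'_m=\frac1Z\sum_\ell g_m(\ell)B_\ell.$$
Both quantities are nondecreasing in $m$, and $G_{\lfloor n/2\rfloor}=1$. Since $c_m(0)=(n+1)/(m+1)$, Proposition 2 gives
$$G'_m=\frac{m+1}{n-m+1}\,G_{n-m},\qquad G_m\le KG'_m. \tag{A.1}$$
For $m\ge n/2$ we have $G_{n-m}\le1$. Hence $G_m$ and $G'_m$ stay bounded whenever $m/n$ stays bounded away from $1$.

Let $\mu_n$ be the measure that spreads the mass $A_\ell/Z$ uniformly over the circle $|x|=\ell\sqrt{2/n}$, for each $\ell$. Define $\nu_n$ in the same way from $B_\ell/Z$.

Fix $p>0$ and let $m/n\to1/(1+p)$. Then
$$\sum_{i=m+1}^n\frac1{\lambda(i)}=\frac1{m+1}-\frac1{n+1}=\frac{p+o(1)}n.$$
For bounded $|x|$, each ratio $\lambda(\ell)/\lambda(i)$ in (3.4) is $O(1/n)$. So, uniformly for bounded $|x|=\ell\sqrt{2/n}$,
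$$g_m(\ell)=e^{-p|x|^2/2}+o(1). \tag{A.2}$$
To control the tails, take $m'$ with $m'/n\to1/(1+p/2)$. Applying $1-z\le e^{-z}$ to the factors with $m<i\le m'$ gives, for large $n$ and all $\ell$,
$$g_m(\ell)\le e^{-p|x|^2/5}\,g_{m'}(\ell). \tag{A.3}$$

By (A.2), the masses of $\mu_n$ and $\nu_n$ on each compact set are bounded. Along a subsequence they converge vaguely to rotation-invariant measures $\mu$ and $\nu$. By (A.3) and the boundedness of $G_{m'}$ and $G'_{m'}$, the tails of the sums $G_m$ and $G'_m$ are uniformly small. These sums therefore converge to the integrals of $e^{-p|x|^2/2}$ against $\mu$ and $\nu$. Taking the limit in (A.1) and in the normalization, we find
$$\int e^{-p|x|^2/2}\,d\nu=\frac1p\int e^{-|x|^2/(2p)}\,d\mu\quad(p>0),\qquad \int e^{-|x|^2/2}\,d\mu=1. \tag{A.4}$$
In particular $\mu\ne0$. By Proposition 2, the measure $\nu-\mu/K$ is nonnegative and vanishes on the open disc $|x|^2<s$.

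Taking $p=z^{-2}$ in (A.4) shows that $\nu(\{|x|\le z\})\le e^{1/2}z^2$ for $z\ge1$. Since $\mu\le K\nu$, both measures are tempered. The tempered distribution
$$\varphi\longmapsto\int\varphi\,d\nu-\int\hat\varphi\,d\mu$$
is rotation invariant, and by (A.4) it annihilates all centred radial Gaussians. Differentiating in $p$, and then averaging over rotations, shows that it annihilates every polynomial multiple of $e^{-|x|^2/2}$. These multiples are dense in the Schwartz space, so the distribution is zero.

Finally, let $F$ be as in Proposition 6, and let $\gamma_\varepsilon$ be the centred Gaussian density with covariance $\varepsilon I$. The functions $\varphi=\hat F e^{-\varepsilon|x|^2/2}$ and $\hat\varphi=F*\gamma_\varepsilon$ are Schwartz functions, and $\varphi\le0$ on the support of $\nu-\mu/K$. Hence
$$K\int F*\gamma_\varepsilon\,d\mu=K\int\varphi\,d\nu\le\int\hat F\,e^{-\varepsilon|x|^2/2}\,d\mu.$$
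Now let $\varepsilon\downarrow0$. The left side converges by dominated convergence, since $F*\gamma_\varepsilon\to F$ and $|F*\gamma_\varepsilon|\le Ce^{-|x|}$ for $\varepsilon\le1$. The right side converges by monotone convergence, applied separately to the negative part of $\hat F$ and to its compactly supported positive part. This gives (6.1).
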